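# Primitive amalgamation classes given by forbidden triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konečný conjectured that every primitive strong amalgamation class of complete edge-labelled graphs with finitely many labels is a class of semigroup-valued metric spaces. The evidence came from classes given by forbidden triangles. We determine the structure of all primitive strong amalgamation classes of this kind, with any number of labels. In each of them, the only obstacles to completing a graph are finitely many cycles. A completion is obtained by computing shortest paths in a finite semigroup and rounding the results to labels. Consequently, all these classes have coherent EPPA, become Ramsey when linearly ordered, and can be recognised in polynomial time. The rounding cannot be avoided: a class with 23 labels disproves the conjecture as it was stated. The main step is a Helly theorem, proved with the help of the local-to-global theory of Helly graphs.

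**Keywords:** homogeneous structure, forbidden triangles, Helly property, Ramsey class, EPPA

## 1. Introduction

In 1998 Cherlin [Che98, Appendix] listed the primitive strong amalgamation classes of complete graphs with four edge labels which are given by forbidden triangles and do not have free amalgamation. He later connected several of them with his catalogue of metrically homogeneous graphs [Che11]. Their place in the classification of binary homogeneous structures is discussed in [Che22].

Finite metric spaces form a Ramsey class when ordered [Neš07] and have EPPA [Sol05]. These theorems were extended to restricted distance sets by Hubička and Nešetřil [HN19], to certain monoids of distances by Conant [Con19], and to Cherlin's catalogue by Aranda et al. [ABH+26]. Each extension rests on a procedure for filling in the missing edges of a labelled graph. For the primitive triangle-constrained classes in the catalogue, Hubička, Kompatscher and Konečný [HKK18] described the obstacles to such a completion as an explicit family of cycles.

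Konečný [Kon18] unified these procedures as the *shortest path completion* over a partially ordered commutative semigroup. Motivated by Li's analysis of Cherlin's list [Li18] and by more than 1400 computer-generated classes with five labels, he conjectured that this framework is universal [Kon18, Conjecture 1]. The conjecture says that every primitive strong amalgamation class with a finite label set $L$ consists of the metric spaces over a partially ordered semigroup on $L$ which omit suitable cycles and Henson constraints.

The results above start from a given semigroup, a given catalogue or a bounded number of labels. We start from the amalgamation property alone. In general, amalgamation does not yield a Ramsey theorem: an $\omega$-categorical strong amalgamation class may have no precompact Ramsey expansion, even if it has EPPA [BHJN26].

### 1.1 Our results

Let $L$ be a finite nonempty set. An *$L$-edge-labelled graph* is a simple graph with a label from $L$ on each edge. A *completion* of it is a complete labelled graph on the same vertices which keeps the existing labels.

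For a set $T$ of three-element multisets of labels, called the *allowed triangles*, let $\mathcal C_T$ be the class of all finite complete $L$-edge-labelled graphs whose triangles are all allowed. Such a class is *triangle-constrained*. An amalgamation class is *primitive* if the automorphism group of its Fraïssé limit preserves no nontrivial equivalence relation.

Let $\mathcal C=\mathcal C_T$ be a strong amalgamation class with Fraïssé limit $\mathbf U$. Write $d(x,y)$ for the label of the pair $xy$. Put $d(x,x)=0$, where $0$ is a new symbol, and let $L_0=L\cup\{0\}$. For $D,E\subseteq L_0$ define
$$D\oplus E=\{d(x,z): x,y,z\in U,\ d(x,y)\in D,\ d(y,z)\in E\}.$$
This is the composition in the relation algebra of $\mathbf U$, and it can be read off from $T$. We identify a label $a$ with $\{a\}$.

A *sum* is a set $a_1\oplus\dots\oplus a_n$ with $n\ge1$ and all $a_i\in L$. Let $\mathfrak M$ be the set of nonempty intersections of sums. An *$\mathfrak M$-metric space* is a finite complete graph with labels $\ell(x,y)\in\mathfrak M$ such that
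$$\ell(x,z)\subseteq \ell(x,y)\oplus\ell(y,z)$$
for all distinct $x,y,z$. Thus $\mathcal C$ consists of the $\mathfrak M$-metric spaces whose labels are singletons. The *length* $\|W\|$ of a walk $W$ with at least one edge is the $\oplus$-sum of its labels.

**Theorem 1.1.** *Let $\mathcal C$ be a primitive triangle-constrained strong amalgamation class with label set $L$.*

1. *Pairwise intersecting members of $\mathfrak M$ have a common label from $L$.*
2. *$(\mathfrak M,\oplus)$ is a commutative semigroup, and $\oplus$ distributes over nonempty intersections. Adding any $3|L|$ or more members of $\mathfrak M$ gives $L_0$.*
3. *There is a map $\rho\colon\mathfrak M\to L$ with $\rho(D)\in D$ which, applied to all labels, turns every $\mathfrak M$-metric space into a member of $\mathcal C$.*
4. *A finite $L$-edge-labelled graph has a completion in $\mathcal C$ if and only if $0\in\|W\|$ for each closed walk $W$ with fewer than $3|L|$ edges. In that case a completion is given by*
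$$d'(u,v)=\rho\Big(\bigcap\{\|W\| : W\text{ is a walk from }u\text{ to }v\}\Big),$$
*where the intersection of the empty family is $L_0$.*

We call $\rho$ the *rounding*. Part 4 says that the completable graphs are those admitting no homomorphism from a certain finite family of cycles. Unlike [Kon18], we do not require $D\subseteq D\oplus E$, and accordingly we use walks instead of paths.

Theorem 1.1 leads to a description of all the classes in question. For $a,b\in L$ put $[a,b]=\{c\in L: abc\in T\}$.

**Theorem 1.2.** *The class $\mathcal C_T$ is a primitive strong amalgamation class if and only if the following hold.*

1. *Every $[a,b]$ is nonempty, and $[a,b]\cap[a',b']\neq\emptyset$ implies $[a,a']\cap[b,b']\ne\emptyset$.*
2. *Any pairwise intersecting sets of the form $[a,b]$ have a common element.*
3. *No nonempty proper subset $E\subset L$ satisfies $[a,b]\subseteq E$ for all $a,b\in E$.*

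*These conditions can be tested in time polynomial in $|L|$.*

Condition 1 is the analogue of the four-values condition of [DLPS07], and condition 3 expresses primitivity. The substance of the theorem is the necessity of condition 2.

**Theorem 1.3.** *Let $\mathcal C$ be a primitive triangle-constrained strong amalgamation class with Fraïssé limit $\mathbf U$.*

1. *The class of all linear orderings of members of $\mathcal C$ has the Ramsey property and the expansion property. Hence the universal minimal flow of $\mathrm{Aut}(\mathbf U)$ is the space of linear orders on $U$.*
2. *$\mathcal C$ has coherent EPPA, and $\mathrm{Aut}(\mathbf U)$ has ample generics and the small index property.*
3. *$\mathbf U$ has weak elimination of imaginaries.*

For these classes, part 1 answers the question of Bodirsky, Pinsker and Tsankov [BPT13] on Ramsey expansions in a finite language. Part 3 is the primitive case of [Kon18, Conjecture 2].

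Finally, the semigroup cannot always be placed on $L$ itself.

**Theorem 1.4.** *There is a primitive triangle-constrained strong amalgamation class with 23 labels which has no shortest path completion over any partially ordered commutative semigroup on its label set. In particular, [Kon18, Conjecture 1] is false.*

Our positive results do not cover constraints on more than three vertices; see Section 8.

### 1.2 Organization of the paper

Section 2 collects notation and quoted results. Sections 3 and 4 prove the Helly theorem, and Section 5 derives Theorem 1.1 from it. Theorems 1.2 and 1.3 are proved in Section 6. Section 7 contains the counterexample and can be read independently.

### 1.3 Outline of the methods

Since only triangles are forbidden, finitely many pairwise intersecting spheres of $\mathbf U$ have a common vertex. We need the same for spheres whose radius is a sum. This is a local-to-global problem, and a circle shows what can go wrong: short arcs have the Helly property, while long arcs do not.

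Strong amalgamation supplies a label $e$ which behaves like a very small distance. It makes both $U$ and $L_0$ into connected graphs. In the finite graph on $L_0$, the maximal cliques have the Helly property, so its universal cover is a Helly graph. The symmetry of the labels forces every deck transformation to have order at most two. A centre argument then shows that the cover is trivial.

We next lift the Helly property to $U$ and extend it from spheres to sums, one summand at a time. The rounding comes from a Ramsey theorem for $\mathfrak M$-metric spaces.

## 2. Preliminaries and background

### 2.1 Ramsey classes and EPPA

We follow the terminology of [Kon18, Chapter 2]. A class is *Ramsey* if for all members $\mathbf A,\mathbf B$ and every $k$ it has a member $\mathbf C$ such that each $k$-colouring of the embeddings $\mathbf A\to\mathbf C$ is constant on those landing in some copy of $\mathbf B$. The class of all orderings of members of $\mathcal K$ has the *expansion property* if each ordered member embeds into every ordering of some member of $\mathcal K$.

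A class has *EPPA* if each member $\mathbf A$ lies in a member $\mathbf B$ such that all partial automorphisms of $\mathbf A$ extend to automorphisms of $\mathbf B$. It has *coherent EPPA* if the extensions can be chosen to respect composition [SS20].

We use the following special case of the main theorem of [HN19] and of its EPPA counterpart in [HKN22].

**Theorem 2.1.** *Let $\mathcal K$ be a strong amalgamation class of complete edge-labelled graphs with finitely many labels. Suppose that, for some $n$, a finite labelled graph has a completion in $\mathcal K$ whenever all its induced subgraphs on at most $n$ vertices do. Then the class of all linear orderings of members of $\mathcal K$ is Ramsey. If, moreover, each completable graph has a completion preserved by all its automorphisms, then $\mathcal K$ has coherent EPPA.*

The orders cause no difficulty in applying [HN19]. The structures to be completed there have acyclic order relations, and these extend to linear orders.

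### 2.2 Helly graphs

A connected graph is *Helly* if every family of pairwise intersecting balls has a common vertex. It is *clique-Helly* if the same holds for its maximal cliques. Its *triangle complex* is obtained by filling each triangle with a 2-cell.

**Theorem 2.2** (Chalopin, Chepoi, Hirai and Osajda [CCHO20, Theorem 3.5]). *The 1-skeleton of the universal cover of the triangle complex of a clique-Helly graph is a Helly graph.*

### 2.3 Spheres

In the rest of this section and in Sections 3–5, $\mathcal C$ is as in Theorem 1.1. For $x\in U$ and $D\subseteq L_0$ put
$$S(x,D)=\{y\in U:d(x,y)\in D\}.$$
By homogeneity,
$$S(x,D)\cap S(z,E)\neq\emptyset\iff d(x,z)\in D\oplus E. \tag{1}$$
It follows that $\oplus$ is associative. It is commutative because $d$ is symmetric, and $0$ is neutral. Also $L_0\oplus D=L_0$ for nonempty $D$. Taking $x=z$ in (1) gives
$$D\cap E\ne\emptyset\iff 0\in D\oplus E. \tag{2}$$
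We write $r\times D$ for the sum of $r$ copies of $D$, with $0\times D=\{0\}$.

**Lemma 2.3.** *There is $e\in L$ such that the triangle $aae$ is allowed for every $a\in L$. Every member of $\mathfrak M$ containing $0$ contains $e$.*

*Proof.* Take $x\in U$ and a finite set $C\subseteq U\setminus\{x\}$ such that every label occurs between $x$ and $C$. Strongly amalgamate two copies of $C\cup\{x\}$ over $C$, and let $e$ be the label between the two copies of $x$.

A sum containing $0$ has the form $D\oplus a$, where $a\in D$ by (2). It therefore contains $a\oplus a$, and hence $e$. The property passes to intersections. ∎

Fix such an $e$ and put $I=\{0,e\}$. For every $a\in L$ we have
$$I\subseteq a\oplus a,\qquad I\oplus a=e\oplus a,\qquad I\oplus I=e\oplus e. \tag{3}$$

Call $x,y\in U$ *adjacent* if $d(x,y)\in I$. In particular, every vertex is adjacent to itself. The resulting graph $\Gamma$ is connected by primitivity. In Sections 3 and 4, the words *neighbour*, *clique*, *walk*, *distance* and *diameter*, when applied to $U$, refer to $\Gamma$.

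Let $N^r(X)$ be the set of vertices at distance at most $r$ from $X$. Put $N(X)=N^1(X)$, $B_r(x)=N^r(\{x\})$ and $B(x)=B_1(x)$. By (1),
$$N^r(S(x,D))=S(x,D\oplus (r\times I)). \tag{4}$$
A *sphere* is a set $S(x,a)$ with $a\in L_0$. A *basic set* is a sphere or a unit ball $B(x)$.

**Lemma 2.4.** *Finitely many pairwise intersecting basic sets have a common vertex.*

*Proof.* This is clear if one of the sets is a singleton $S(x,0)$. Otherwise replace each $B(x)$ by its subset $S(x,e)$. By (1) and (3), the sets still intersect pairwise.

We now have spheres $S(x_i,a_i)$ with $a_i\in L$. Two of them with the same centre coincide, so we may assume that the centres are distinct. Add a new vertex joined to each $x_i$ by the label $a_i$. Every new triangle is allowed, because the spheres intersect pairwise. The extension therefore belongs to $\mathcal C$ and is realised in $\mathbf U$. ∎

## 3. The graph of labels

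Let $\Lambda$ be the graph on $L_0$ in which $a$ and $b$ are adjacent if $b\in a\oplus I$. Equivalently, $a=d(x,y)$ and $b=d(x,y')$ for some $x$ and some adjacent $y,y'$. Loops are ignored when forming the triangle complex.

The ball of radius $r$ around $a$ in $\Lambda$ is $a\oplus(r\times I)$. For any $o\in U$, the map $\pi(y)=d(o,y)$ sends $\Gamma$ onto $\Lambda$ and preserves adjacency. In particular, $\Lambda$ is connected. This section is devoted to the following statement.

**Theorem 3.1.** *$\Lambda$ is a Helly graph.*

Fix $o$ and $\pi$ as above. We need four lemmas.

**Lemma 3.2** (Lifting). *Let $Y\subseteq U$ be a finite set of diameter at most $2$. If $b\in L_0$ is adjacent to every element of $\pi(Y)$, then some vertex of $\pi^{-1}(b)$ is adjacent to every vertex of $Y$.*

*Proof.* The sphere $S(o,b)$ and the balls $B(y)$, $y\in Y$, intersect pairwise by (1). Apply Lemma 2.4. ∎

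In particular, every walk in $\Lambda$ lifts to a walk in $\Gamma$.

**Lemma 3.3.** *$\Lambda$ is clique-Helly.*

*Proof.* Let $K_1,\dots,K_n$ be pairwise intersecting maximal cliques. We use induction on $n$ and may assume $n\ge3$. For $i=1,2,3$ choose $a_i\in\bigcap_{j\ne i}K_j$. These three elements are pairwise adjacent. By Lemma 3.2 they lift to pairwise adjacent vertices $y_1,y_2,y_3$.

Each $b\in\bigcup_jK_j$ is adjacent to $a_i$ for at least two indices $i$. Lift $b$ to a vertex $z_b$ adjacent to $y_i$ for those indices. Any two of the vertices $z_b$ have a common neighbour among $y_1,y_2,y_3$. By Lemma 2.4, some vertex $z$ is adjacent to all the $z_b$. Then $\pi(z)$ is adjacent to all elements of every $K_j$, so it lies in every $K_j$ by maximality. ∎

**Lemma 3.4.** *Every closed walk with four steps in $\Lambda$ is null-homotopic in the triangle complex.*

*Proof.* Let its vertices be $a_1,a_2,a_3,a_4$. Lift $a_1,a_2,a_3$ to a walk $y_1,y_2,y_3$, and lift $a_4$ to a common neighbour $y_4$ of $y_1$ and $y_3$. The balls $B(y_i)$ intersect pairwise, so they have a common vertex $z$. The vertex $\pi(z)$ is adjacent to all the $a_i$, and the walk contracts to it. ∎

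**Lemma 3.5.** *Every element $\gamma$ of the fundamental group of the triangle complex of $\Lambda$ satisfies $\gamma^2=1$.*

*Proof.* Represent $\gamma$ by a walk $a_0,\dots,a_n$ with $a_0=a_n=0$, and lift it to a walk $x_0,\dots,x_n$. Since $\pi^{-1}(0)=\{o\}$, we have $x_0=x_n=o$.

Define $f(i,j)=d(x_i,x_j)$ on the grid $\{0,\dots,n\}^2$. Horizontal and vertical neighbours are sent to adjacent vertices of $\Lambda$. By Lemma 3.4, all monotone grid paths from $(0,0)$ to $(n,n)$ are sent to homotopic loops.

We have $f(0,j)=a_j$ and, by the symmetry of $d$, also $f(i,n)=a_i$. Hence the path through $(0,n)$ represents $\gamma^2$. The staircase along the diagonal is sent to
$$0,\ d(x_0,x_1),\ 0,\ d(x_1,x_2),\ 0,\ \dots,\ 0,$$
which is null-homotopic. ∎

*Proof of Theorem 3.1.* Let $\widetilde\Lambda$ be the 1-skeleton of the universal cover. It is Helly by Lemma 3.3 and Theorem 2.2. It suffices to show that every deck transformation $\tau$ is trivial. By Lemma 3.5, $\tau^2=1$. We use the usual centre argument for Helly graphs.

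Choose a vertex $v$ of $\widetilde\Lambda$ for which the distance $k$ from $v$ to $\tau v$ is least, and suppose that $k\ge2$. Let $\mathcal B$ be the family of balls of radius $k$ containing both $v$ and $\tau v$, and put $K=\bigcap\mathcal B$. The set $K$ is nonempty and $\tau$-invariant.

Every $u\in K$ is within distance $k$ of $v$ and of $\tau v$, so the ball of radius $k$ around $u$ belongs to $\mathcal B$. Thus $K$ has diameter at most $k\le 2(k-1)$. It follows that the members of $\mathcal B$, together with the balls of radius $k-1$ centred in $K$, intersect pairwise.

Let $w$ be a common vertex of all these balls. Then $w\in K$, so $\tau w\in K$, and $w$ is within distance $k-1$ of $\tau w$. This contradicts the choice of $k$.

Hence $k\le1$. Distinct adjacent vertices of $\widetilde\Lambda$ have distinct images in $\Lambda$, so $\tau v=v$. Therefore $\tau$ is trivial. ∎

## 4. Convex sets and the Helly property

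In this section we pass from spheres to arbitrary radii in $\mathfrak M$.

**Theorem 4.1.** *Let $x_1,\dots,x_n\in U$ and $D_1,\dots,D_n\in\mathfrak M$. If the sets $S(x_i,D_i)$ intersect pairwise, then they have a common vertex.*

The following definition is modelled on the externally hyperconvex sets of Aronszajn and Panitchpakdi [AP56], whose intersections were studied by Miesch [Mie15]. Its second condition controls what happens inside a clique, where the graph metric gives no information.

**Definition 4.2.** A nonempty set $X\subseteq U$ is *convex* if it satisfies the following.

- **(C1)** For every $r\ge0$ and every finite $Y\subseteq N^{r+1}(X)$ of diameter at most $2$, some vertex of $N^r(X)$ is adjacent to all of $Y$.
- **(C2)** Every finite clique in $X$ lies in a basic set contained in $X$.

**Lemma 4.3.** *Spheres are convex. If $X$ is convex, then so is $N(X)$. In particular, all balls $B_r(x)$ are convex.*

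*Proof.* Let $X=S(o,a)$. Condition (C2) is trivial. Given $r$ and $Y$ as in (C1), consider in $\Lambda$ the ball of radius $r$ around $a$ and the unit balls around the elements $d(o,y)$, $y\in Y$. They intersect pairwise, so by Theorem 3.1 they contain a common element $b$. Lemma 3.2 gives a vertex of $S(o,b)$ adjacent to all of $Y$. By (4), it lies in $N^r(X)$.

Now let $X$ be any convex set. Condition (C1) for $N(X)$ is a special case of (C1) for $X$. A finite clique in $N(X)$ has a common neighbour $z\in X$ by (C1), and so lies in $B(z)\subseteq N(X)$. ∎

**Lemma 4.4.** *Two vertices of a convex set $X$ at distance $k$ are joined by a walk with $k$ steps inside $X$.*

*Proof.* Among all walks $y_0,\dots,y_k$ joining the two vertices, choose one lying in $N^r(X)$ with $r$ least. Suppose that $r>0$.

Put $z_0=y_0$. For $1\le j<k$, use (C1) to choose $z_j\in N^{r-1}(X)$ adjacent to $z_{j-1}$ and $y_{j+1}$. This is possible because both of these vertices are adjacent to $y_j$. The walk $z_0,\dots,z_{k-1},y_k$ lies in $N^{r-1}(X)$, a contradiction. ∎

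**Lemma 4.5.** *Let $X$ and $X'$ be convex sets which intersect.*

1. *$X\cap X'$ induces a connected subgraph of $\Gamma$.*
2. *Every nonempty finite clique $K\subseteq N(X)\cap N(X')$ has a common neighbour in $X\cap X'$.*

*Proof.* **1.** Let $y,u\in X\cap X'$ be at distance $k\ge2$. By Lemma 4.4, $y$ has neighbours $v\in X$ and $v'\in X'$ in $B_{k-1}(u)$. Condition (C1) for the sphere $\{u\}$ gives $t\in B_{k-2}(u)$ adjacent to $v$ and $v'$.

By (C2), there are basic sets $P,P'$ with $\{y,v\}\subseteq P\subseteq X$ and $\{y,v'\}\subseteq P'\subseteq X'$. The sets $P,P',B(y),B(t)$ intersect pairwise. Lemma 2.4 gives a neighbour of $y$ in $X\cap X'\cap B_{k-1}(u)$, and we finish by induction on $k$.

**2.** Suppose first that $K\cup\{u\}$ has diameter at most $2$ for some $u\in X\cap X'$. By (C1), there are $v\in X$ and $v'\in X'$, each adjacent to all of $K\cup\{u\}$. Take basic sets with $\{u,v\}\subseteq P\subseteq X$ and $\{u,v'\}\subseteq P'\subseteq X'$. The sets $P$, $P'$ and $B(y)$, $y\in K$, intersect pairwise. Their common vertex is as required.

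In general, apply part 1 to $N(X)$ and $N(X')$. It gives a walk in $N(X)\cap N(X')$ from a vertex of $X\cap X'$ to some $y\in K$. If a vertex of this walk has a neighbour in $X\cap X'$, then so does the next one, by the special case applied to a singleton. Hence $y$ has a neighbour $u\in X\cap X'$. Now $K\cup\{u\}$ has diameter at most $2$, and the special case applies. ∎

**Proposition 4.6.** *Finitely many pairwise intersecting convex sets have a common vertex.*

*Proof.* Let the sets be $X_0,\dots,X_k$, where $k\geq 1$. By induction, $Y=X_1\cap\dots\cap X_k$ is nonempty. Since $\Gamma$ is connected, there is a least $r$ such that $N^r(X_0)$ meets $Y$. Suppose that $r>0$. Put $X=N^{r-1}(X_0)$ and choose $y\in Y\cap N(X)$.

For $i=1,\dots,k$ in turn, choose $v_i\in X\cap X_i$ adjacent to $y,v_1,\dots,v_{i-1}$. Lemma 4.5(2) allows this: those vertices form a clique contained both in $N(X)$ and in $B(y)\subseteq N(X_i)$.

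By (C2), there are basic sets $P,P_1,\dots,P_k$ with
$$\{v_1,\dots,v_k\}\subseteq P\subseteq X,\qquad \{y,v_i\}\subseteq P_i\subseteq X_i.$$
They intersect pairwise. Lemma 2.4 shows that $X$ meets $Y$, contrary to the choice of $r$. ∎

For $X\subseteq U$ and $b\in L$ put $X\oplus b=\bigcup_{t\in X}S(t,b)$.

**Proposition 4.7.** *If $X$ is convex and $b\in L$, then $X\oplus b$ is convex.*

*Proof.* Let $K\subseteq X\oplus b$ be a finite clique. Each sphere $S(y,b)$ with $y\in K$ meets $X$. These spheres meet one another because $I\subseteq b\oplus b$. By Proposition 4.6 they have a common vertex $t\in X$. Then $K\subseteq S(t,b)\subseteq X\oplus b$, which proves (C2).

For (C1), note that (1), (4) and commutativity give $N^r(X\oplus b)=N^r(X)\oplus b$ for all $r$. Let $y_1,\dots,y_n\in N^{r+1}(X)\oplus b$ be pairwise at distance at most $2$. We choose in turn
$$t_i\in N^{r+1}(X)\cap S(y_i,b)\cap\bigcap_{j<i}B_2(t_j).$$
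The sets in this intersection are convex, so it suffices to check that they meet pairwise.

- The first two meet by the choice of $y_i$.
- If $i>1$, then $t_1$ lies in $N^{r+1}(X)$ and in all the balls.
- The sphere $S(y_i,b)$ meets $B_2(t_j)$ by (1), since the vertex $y_j$ shows that $d(y_i,t_j)\in(2\times I)\oplus b=b\oplus(2\times I)$.

The set $\{t_1,\dots,t_n\}$ has diameter at most $2$. By (C1) for $X$, some $t\in N^r(X)$ is adjacent to every $t_i$. Then $d(t,y_i)\in I\oplus b$, so the basic sets $S(t,b),B(y_1),\dots,B(y_n)$ intersect pairwise. Their common vertex lies in $N^r(X)\oplus b$ and is adjacent to every $y_i$. ∎

*Proof of Theorem 4.1.* By (1), $S(x,D\oplus b)=S(x,D)\oplus b$. Lemma 4.3 and Proposition 4.7 therefore show that $S(x,D)$ is convex for every sum $D$. Write each $D_i$ as an intersection of finitely many sums. The corresponding convex sets intersect pairwise, and Proposition 4.6 applies. ∎

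## 5. The shortest path completion

### 5.1 The semigroup

*Proof of Theorem 1.1, parts 1 and 2.* Theorem 4.1 with all centres equal shows that pairwise intersecting members of $\mathfrak M$ have nonempty intersection. This intersection belongs to $\mathfrak M$, so it contains an element of $L$ by Lemma 2.3.

Let $D,E_1,\dots,E_n\in\mathfrak M$ with $\bigcap_iE_i\ne\emptyset$. Suppose that $d(x,z)\in D\oplus E_i$ for every $i$. Then $S(x,D)$ and the sets $S(z,E_i)$ intersect pairwise. A common vertex shows that $d(x,z)\in D\oplus\bigcap_iE_i$. The opposite inclusion is trivial, so
$$D\oplus\bigcap_iE_i=\bigcap_i(D\oplus E_i).$$
Applying this twice shows that $\mathfrak M$ is closed under $\oplus$.

The graph $\Lambda$ is connected and has $|L|+1$ vertices, so $|L|\times I=L_0$. A sequence of at least $3|L|$ labels contains $|L|$ disjoint pairs of equal labels. By (3), its sum is $L_0$. Every member of $\mathfrak M$ contains a label, so the same holds for sequences of members of $\mathfrak M$. In particular, $L_0\in\mathfrak M$. ∎

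### 5.2 Completing $\mathfrak M$-edge-labelled graphs

Let $\mathbf G$ be a finite $\mathfrak M$-edge-labelled graph with labelling $\ell$. Call it *consistent* if $0\in\|W\|$ for every closed walk $W$. For distinct vertices $u,v$, let $\ell^*(u,v)$ be the intersection of the lengths of all walks from $u$ to $v$, or $L_0$ if there is no such walk.

**Lemma 5.1.** *If $\mathbf G$ is consistent, then $\ell^*$ defines an $\mathfrak M$-metric space, and $\ell^*(u,v)\subseteq\ell(u,v)$ on every edge.*

*Proof.* Two walks from $u$ to $v$ combine into a closed walk, so their lengths intersect by (2). Part 1 of Theorem 1.1 gives $\ell^*(u,v)\in\mathfrak M$.

Let $u,v,w$ be distinct vertices of one component. By distributivity, $\ell^*(u,v)\oplus\ell^*(v,w)$ is the intersection of the lengths of the walks from $u$ to $w$ through $v$. It therefore contains $\ell^*(u,w)$. If the three vertices are not in one component, then $\ell^*(u,v)\oplus\ell^*(v,w)=L_0$.

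The last assertion holds because an edge is a walk. ∎

**Lemma 5.2.** *The class of linearly ordered $\mathfrak M$-metric spaces is Ramsey.*

*Proof.* We first show that $\mathbf G$ has an $\mathfrak M$-metric completion if and only if
$$\ell(u,v)\subseteq\|W\|\quad\text{for every edge }uv\text{ and every walk }W\text{ from }u\text{ to }v. \tag{5}$$

In an $\mathfrak M$-metric space put $\ell(x,x)=\{0\}$. The triangle inequality then holds for all triples of vertices. By induction, $\ell(u,v)\subseteq\|W\|$ for every walk from $u$ to $v$, including the case $u=v$. So (5) is necessary.

Conversely, (5) and (2) imply consistency, and (5) gives $\ell^*=\ell$ on edges. Lemma 5.1 then provides a completion.

Condition (5) is automatic for walks with at least $3|L|$ edges. It can therefore be checked on induced subgraphs with at most $3|L|$ vertices.

It remains to verify strong amalgamation. Consider the free amalgam of $\mathfrak M$-metric spaces $\mathbf B_1,\mathbf B_2$ over $\mathbf A$, and a walk between the ends of an edge of, say, $\mathbf B_1$. Each excursion of the walk into $B_2\setminus A$ begins and ends in $A$. Replace it by the edge between its ends, or delete it if its ends coincide. The result is a walk in $\mathbf B_1$ whose length is contained in the original length. Thus the free amalgam satisfies (5) and has a completion. Theorem 2.1 now applies. ∎

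### 5.3 Rounding

We first round a single large space in an arbitrary way, and then use Lemma 5.2 to make the choice depend only on the label. This is the canonisation method of [BPT13].

**Lemma 5.3.** *In every $\mathfrak M$-metric space one can choose labels $c(u,v)\in\ell(u,v)\cap L$ which form a member of $\mathcal C$.*

*Proof.* We construct, one vertex at a time, a map $f$ into $U$ such that $d(f(u),f(v))\in\ell(u,v)$ for all $u\ne v$. Let $w$ be the next vertex. For distinct earlier vertices $u,v$ we have
$$d(f(u),f(v))\in\ell(u,v)\subseteq\ell(u,w)\oplus\ell(w,v).$$
By (1), the sets $S(f(u),\ell(u,w))$ intersect pairwise. Let $f(w)$ be a common vertex, which exists by Theorem 4.1.

Put $c(u,v)=d(f(u),f(v))$ if $f(u)\ne f(v)$, and $c(u,v)=e$ otherwise. By Lemma 2.3, $c(u,v)\in\ell(u,v)$. Each resulting triangle either occurs in $\mathbf U$ or has the form $aae$, so it is allowed. ∎

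*Proof of Theorem 1.1, parts 3 and 4.* Take an ordered $\mathfrak M$-metric space $\mathbf B$ containing a copy of every $\mathfrak M$-metric space on at most three vertices. Apply Lemma 5.2 successively to the finitely many two-vertex spaces. We obtain a space $\mathbf C$ such that, for each colouring of its edges by $L$, there is a copy of $\mathbf B$ in which the colour of an edge depends only on its label.

Colour $\mathbf C$ by Lemma 5.3 and take such a copy. Define $\rho(D)$ as the colour of its edges labelled $D$. Then $\rho(D)\in D$, and $\rho$ sends every $\mathfrak M$-metric triangle to an allowed triangle. This proves part 3.

If an $L$-edge-labelled graph has a completion in $\mathcal C$, embed that completion in $\mathbf U$. The length of every closed walk then contains $0$ by the definition of $\oplus$.

Conversely, suppose that $0\in\|W\|$ for all closed walks with fewer than $3|L|$ edges. By part 2, the graph is consistent. Lemma 5.1 and part 3 show that $\rho\circ\ell^*$ defines a member of $\mathcal C$. On an edge labelled $a$, the value of $\ell^*$ is a nonempty subset of $\{a\}$, so the label is preserved. ∎

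## 6. Applications

### 6.1 Recognising the classes

*Proof of Theorem 1.2.* Suppose that $\mathcal C_T$ is a primitive strong amalgamation class. Strong amalgamation over one vertex shows that $[a,b]\ne\emptyset$. If $c\in[a,b]\cap[a',b']$, strongly amalgamate the triangles $abc$ and $a'b'c$ over the edge labelled $c$, with the edges $a$ and $a'$ at the same end. The new label lies in $[a,a']\cap[b,b']$. This proves condition 1.

Condition 2 follows from Theorem 1.1(1), because $[a,b]=(a\oplus b)\setminus\{0\}$. By homogeneity, an invariant reflexive binary relation on the limit has the form $d(x,y)\in E\cup\{0\}$ with $E\subseteq L$. It is an equivalence exactly when $[a,b]\subseteq E$ for all $a,b\in E$. Thus condition 3 is equivalent to primitivity.

Conversely, assume the three conditions. It is enough to strongly amalgamate one-point extensions $C\cup\{x\}$ and $C\cup\{y\}$. For distinct $u,v\in C$ we have
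$$d(u,v)\in[d(x,u),d(x,v)]\cap[d(y,u),d(y,v)].$$
By condition 1, the sets $[d(x,u),d(y,u)]$, $u\in C$, are nonempty and intersect pairwise. Condition 2 gives a label for $xy$ lying in all of them. Condition 3 gives primitivity.

Condition 1 is directly testable in polynomial time. For condition 3, compute the closure of each singleton under $[\cdot,\cdot]$. For condition 2, use the criterion of Berge and Duchet [BD75]: a finite family has the Helly property if and only if, for any three points, the members containing at least two of them have a common point. ∎

### 6.2 The Ramsey property, EPPA and imaginaries

*Proof of Theorem 1.3.* By Theorem 1.1(4), completability can be checked on subgraphs with at most $3|L|$ vertices. The completion given there is preserved by all automorphisms of the graph. Theorem 2.1 yields the Ramsey property and coherent EPPA.

**1.** The expansion property follows by the standard argument, as in [Kon18]. Put $m=\rho(L_0)$. The triangle $L_0,L_0,\{a\}$ is $\mathfrak M$-metric, so $mma$ is allowed for every $a\in L$.

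Given an ordered $\mathbf A$, use strong amalgamation to add, for each $u<v$ in $A$, a vertex between $u$ and $v$ joined to both by $m$. Let $\mathbf B$ contain the result and its reversal. Take a Ramsey witness $\mathbf C$ for $\mathbf B$ and two-colourings of the edges labelled $m$.

Given another order on $C$, colour these edges according to whether the two orders agree on them. A monochromatic copy of $\mathbf B$ contains $\mathbf A$ in the new order. This proves the expansion property. The description of the universal minimal flow now follows from [KPT05].

**2.** Complete a free amalgam of $\mathbf B_1,\mathbf B_2$ over $\mathbf A$ by Theorem 1.1(4). Any automorphisms of $\mathbf B_1$ and $\mathbf B_2$ which preserve $A$ and agree on it combine into an automorphism of the completion. For an $\omega$-categorical limit, this property together with EPPA implies ample generics and the small index property [HHLS93, SS20].

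**3.** Write $G_A$ for the pointwise stabiliser of a finite set $A$ in $\mathrm{Aut}(\mathbf U)$. Algebraic closure in $\mathbf U$ is trivial by strong amalgamation. By the usual criterion for $\omega$-categorical structures [Poi00, Chapter 16], it suffices to show that $G_A$ and $G_B$ generate $G_C$, where $C=A\cap B$.

By strong amalgamation, each element of $G_C$ is a product of two elements $g\in G_C$ satisfying $gA\cap A=C$. Fix such a $g$, and choose $n$ with $2n+1>3|L|$. Take copies
$$A_0=A,\ B_1,\ A_1,\ \dots,\ B_n,\ A_n=gA$$
of $A$ and $B$ over $C$, pairwise disjoint outside $C$, where $A_n$ is identified with $A$ through $g$. Label each $A_{i-1}\cup B_i$ and each $A_i\cup B_i$ as a copy of $A\cup B$. Label $A_0\cup A_n$ as in $\mathbf U$.

Outside $C$, this graph consists of $2n+1$ cyclically arranged parts. Any $3|L|$ vertices miss one of the parts. Deleting a part leaves a chain of amalgams, which has a completion by strong amalgamation. Hence the whole graph has a completion, and we embed it in $\mathbf U$ over $A\cup gA$.

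Choose automorphisms $h_i$ and $h_i'$ extending the identifications of $A\cup B$ with $A_{i-1}\cup B_i$ and $A_i\cup B_i$, respectively. Then $h_i^{-1}h_i'\in G_B$, while $h_1$, $(h_i')^{-1}h_{i+1}$ and $(h_n')^{-1}g$ lie in $G_A$. Thus $g\in\langle G_A,G_B\rangle$. ∎

## 7. A class which needs rounding

### 7.1 The class

Let $Z=\{1,\dots,7\}$, ordered cyclically. An *arc* is a set of two or three consecutive elements of $Z$, so there are 14 arcs. We use eight *soft* labels, the elements of $Z\cup\{*\}$. We also use fifteen *hard* labels: a label $b$, and a label $a_K$ for every arc $K$.

To each unordered pair of hard labels, possibly equal, assign a set of soft labels:
$$R(b,b)=\{*\},\qquad R(a_K,b)=K,\qquad 
R(a_K,a_{K'})=\begin{cases}Z&\text{if }K\cap K'=\emptyset,\\ Z\cup\{*\}&\text{otherwise.}\end{cases}$$
Allow all triangles with at most one hard label, and all triangles $pqs$ with $p,q$ hard and $s\in R(p,q)$. Forbid the remaining triangles. Let $\mathcal E$ be the resulting class.

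**Lemma 7.1.** *$\mathcal E$ is a primitive strong amalgamation class.*

*Proof.* Consider one-point extensions $C\cup\{x\}$ and $C\cup\{y\}$. We look for a soft label for $xy$. The only requirement is that it lie in $R_u=R(d(x,u),d(y,u))$ for each $u\in C$ joined to both $x$ and $y$ by hard labels.

Suppose that two such sets $R_u,R_v$ are disjoint. The four hard labels involved then form either the multiset $b,b,b,a_K$, or the multiset $b,b,a_K,a_{K'}$ with $K\cap K'=\emptyset$. In both cases, every division of the multiset into two pairs gives two disjoint values of $R$. This is impossible, because
$$d(u,v)\in R(d(x,u),d(x,v))\cap R(d(y,u),d(y,v)).$$
So the sets $R_u$ intersect pairwise.

If one of them is $\{*\}$, then all of them contain $*$. Otherwise each is an arc or contains $Z$, and it suffices to find a common point of the arcs. After a rotation, one of the arcs lies in $\{3,4,5\}$. Every arc meeting it is an ordinary interval of $\{1,\dots,7\}$, and pairwise intersecting intervals have a common point. This proves strong amalgamation.

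For every hard label $p$ we have $*\in[p,p]$, and for every soft label $s$ the set $[s,s]$ contains all labels. Hence $\mathcal E$ is primitive. ∎

### 7.2 Proof of Theorem 1.4

Suppose that $\mathcal E$ is a class of metric spaces over a commutative operation $+$ and a partial order $\preceq$ on its labels. Suppose also that the shortest path completion of each connected completable graph belongs to $\mathcal E$. The conclusion of [Kon18, Conjecture 1] implies both assumptions, by [Kon18, Theorem 3.6 and Observation 3.11].

The triangle inequality gives $c\preceq p+q$ for every $c\in[p,q]$.

If $[p,q]$ meets $[p',q']$, consider the four-cycle formed by two paths from $x$ to $y$ with labels $p,q$ and $p',q'$. It has a completion in $\mathcal E$, obtained by amalgamating two triangles over $xy$. Its shortest path completion gives $xy$ the infimum of the lengths of the two paths. Therefore
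$$\inf(p+q,\,p'+q')\in[p,q]\cap[p',q']. \tag{6}$$
Taking $p'=p$ and $q'=q$ shows that $p+q$ is the greatest element of $[p,q]$.

The set $Z$ and all arcs have the form $[p,q]$, so they have greatest elements with respect to $\preceq$. For intersecting arcs, (6) becomes
$$\inf(\max K,\max K')\in K\cap K'. \tag{7}$$

By rotational symmetry, we may assume that $\max Z=7$. If an arc $K$ meets an arc $J$ containing $7$, then (7) gives $\max K\in K\cap J$. Using $J=\{7,1,2\}$ and $J=\{5,6,7\}$, we obtain
$$\max\{2,3\}=\max\{2,3,4\}=2,\qquad \max\{4,5\}=\max\{3,4,5\}=5.$$
Now (7) for $\{2,3\}$ and $\{3,4,5\}$ gives $\inf(2,5)=3$. For $\{2,3,4\}$ and $\{4,5\}$ it gives $\inf(2,5)=4$. This is a contradiction. ∎

The example shows why Theorem 1.1 rounds only at the end. A single label cannot record the difference between the lengths $\{2,3\}$ and $\{2,3,4\}$, and this difference matters when a second path is present.

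## 8. Conclusion and open problems

For primitive triangle-constrained classes, strong amalgamation forces a distributive semigroup of distances and a completion by shortest paths. Primitivity is needed even for the conclusion that all obstacles are cycles.

**Example 8.1.** Let $V=\mathbb F_2^4$, let $X$ be the set of nonzero linear forms on $V$, and let $Q$ be the quotient of $\mathbb F_2^X$ by the all-ones vector. For $v\in V$, let $H_v\le Q$ be the image of the vectors supported on $\{\chi:\chi(v)=1\}$. Label a pair of distinct points of $V\times Q$ with difference $(v,z)$ by $(v,z+H_v)$. The labels are the orbits on ordered pairs of the group generated by the translations and the maps $(v,z)\mapsto(v,z+\chi(v)\mathbf 1_{\{\chi\}})$.

A sphere is a coset of some $H_v$ in a fibre $\{w\}\times Q$, and it lifts to two subcubes of $\mathbb F_2^X$. Given pairwise intersecting spheres, fix a lift of one of them and choose lifts of the others meeting it. Any three of these subcubes have a common fixed coordinate, since any three vectors of $V$ are annihilated by a nonzero form. Hence the lifts intersect pairwise and, being subcubes, have a common point. Every one-point extension with allowed triangles is therefore realised, so the structure is homogeneous with a triangle-constrained age. Replacing each point by an infinite clique in a new label gives a triangle-constrained strong amalgamation class.

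Let $v_1,\dots,v_4$ be a basis of $V$ with dual basis $\chi_1,\dots,\chi_4$. Let $z$ be the indicator of the set of forms which are nonzero on $v_1$ or $v_2$. Then $z$ lies both in $H_{v_1}+H_{v_2}$ and in $H_{v_3}+H_{v_4}$. Thus the cosets
$$H_{v_1}+H_{v_2},\qquad H_{v_3},\qquad z+H_{v_4}$$
intersect pairwise. They have no common point, because the coordinates $\chi_1$ and $\chi_3$ agree on the intersection of the first two and differ on the third.

Two steps labelled $(v,H_v)$ produce exactly the differences in $\{0\}\times H_v$. So each of the three cosets is the set of differences produced by some path. Join two vertices by these three paths. The resulting graph has no completion, although the length of each of its closed walks contains $0$.

We end with three questions. The first asks whether the conjecture of [Kon18], corrected by rounding, holds for arbitrary constraints. Our proof does not extend to this case, because Lemma 2.4 fails there.

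**Question 1.** Let $\mathcal K$ be a primitive strong amalgamation class of complete edge-labelled graphs with finitely many labels. Is $\mathcal K$ obtained from a class as in Theorem 1.1 by forbidding complete graphs whose labels are never put on a new edge, for a suitable rounding?

**Question 2.** Does the Fraïssé limit of every class in Theorem 1.1 have a stationary independence relation?

**Question 3.** Does every imprimitive triangle-constrained amalgamation class have EPPA and a precompact Ramsey expansion?
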